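\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}

\def\Z{\mathbb{Z}}
\def\G{\Gamma}
\def\sm{\setminus}
\def\inte{\operatorname{int}}
\def\Alt{\operatorname{Alt}}
\def\Sym{\operatorname{Sym}}
\def\OO{\mathcal{O}}
\def\PP{\mathcal{P}}
\def\FF{\mathcal{F}}
\def\NN{\mathcal{N}}
\def\LL{\mathcal{L}}
\def\SS{\mathcal{S}}
\def\DD{\mathcal{D}}
\def\nc#1{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title{The algebraic unknotting number and non-abelian invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The algebraic unknotting number $u_a(K)$ is the best lower bound on the unknotting number that the Blanchfield form can give. We prove that for $u_a(K)\ge 1$ it remains the best bound if one may also use finitely many finite or virtually solvable quotients of the knot group, with their twisted Alexander modules, twisted Blanchfield forms and $\rho$-invariants. Every knot shares these data with a knot of unknotting number $\max\{u_a(K),1\}$. Moreover, that many crossing changes turn $K$ into a knot which shares them with the unknot.
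\end{abstract}

\maketitle

\section{Introduction}

The \emph{unknotting number} $u(K)$ counts the crossing changes required to untie a knot $K$. If one only asks to reach a knot with Alexander polynomial one, one obtains Murakami's \emph{algebraic unknotting number} $u_a(K)$ \cite{Mu90,Fo93,Sa99}. Borodzik and Friedl \cite{BF14,BF15} proved that $u_a(K)$ is the least size of a hermitian matrix $A(t)$ which presents the Blanchfield form of $K$ and for which $A(1)$ is diagonalizable over $\Z$. In particular $u_a(K)$ depends only on the Blanchfield form. This settles what the infinite cyclic cover can say about $u(K)$.

For other knot invariants one gains a great deal by using further covers. The twisted Alexander polynomials of finite quotients detect the unknot \cite{SW06}, fiberedness \cite{FV11} and the genus \cite{FV15}. Solvable covers give sliceness obstructions that the Blanchfield form does not see \cite{CG86,COT03}. One might therefore hope for a sequence of twisted algebraic unknotting numbers which increases to $u(K)$. We show that the natural such sequence never exceeds $\max\{u_a(K),1\}$.

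We write $X(K)$ for the exterior of $K$, $\pi(K)$ for its fundamental group and $M(K)$ for the zero framed surgery. Given a group $\pi$ and $N\ge 1$, let $\pi_N$ be the intersection of the normal subgroups of index at most $N$, and let $\pi_N^{(N)}$ be the $N$-th derived subgroup of $\pi_N$. We put
\[ \G_N(K):=\pi(K)/\pi(K)_N^{(N)}. \]
This group is virtually solvable. Every homomorphism from $\pi(K)$ to a virtually solvable group, for instance to a finite group, factors through $\G_N(K)$ for all large $N$.

\begin{definition}\label{def:equiv}
Two knots $K$ and $K'$ are \emph{$N$-equivalent} if $\G_N(K)$ and $\G_N(K')$ can be identified with one group $\G$ so that the following hold:
\begin{enumerate}
\item the meridians agree in $\G$, and so do the longitudes;
\item there is a chain homotopy equivalence
\[ C_*(X(K');\Z\G)\to C_*(X(K);\Z\G) \]
which is the identity on the boundary torus and commutes up to homotopy with Poincar\'e duality;
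\item $M(K)$ and $M(K')$ have the same Atiyah--Patodi--Singer $\rho$-invariant for each unitary representation of $\G/\nc{\text{longitude}}$, and the same $L^2$ $\rho$-invariant for each quotient of this group.
\end{enumerate}
\end{definition}

Thus $N$-equivalent knots have the same colorings by groups of order at most $N$. They have the same ordinary, twisted and higher-order Alexander modules and Blanchfield forms for all coefficient systems that factor through $\G$. They also have the same signature invariants of Casson--Gordon and Cochran--Orr--Teichner type for these coefficient systems. Our main result determines exactly what this information says about the unknotting number.

\begin{theorem}\label{mainthm}
Let $K$ be a knot and let $N\ge 1$. The unknotting numbers of the non-trivial knots which are $N$-equivalent to $K$ are precisely the integers
\[ m\ge \max\{u_a(K),1\}. \]
\end{theorem}

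For example, the sum of $n$ positive Whitehead doubles of the right-handed trefoil has unknotting number $n$. Yet for every $N$ it is $N$-equivalent to a knot of unknotting number one.

Theorem~\ref{mainthm2} below is a more precise version which keeps track of the signs of the crossing changes. It also shows that both natural definitions of a twisted algebraic unknotting number lead back to $u_a(K)$.

\begin{proposition}
Let $K$ be a non-trivial knot and let $N$ be so large that $\G_N(K)$ is non-abelian. Then the following numbers agree:
\begin{enumerate}
\item $\max\{u_a(K),1\}$;
\item the least unknotting number of a knot $N$-equivalent to $K$;
\item the least number of crossing changes which turn $K$ into a knot $N$-equivalent to the unknot.
\end{enumerate}
\end{proposition}

\begin{proof}
Such $N$ exist because knot groups are residually finite, and for these $N$ the knot $K$ is not $N$-equivalent to the unknot. Since $N$-equivalent knots have isometric Blanchfield forms, (2) and (3) are at least (1). The opposite inequalities follow from Theorem~\ref{mainthm2}.
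\end{proof}

We do not compute $u(K)$, and we do not decide whether a sum of $n$ non-trivial knots has unknotting number at least $n$. The results show that the invariants above cannot settle these problems. They say nothing against bounds from gauge theory, Floer homology or Khovanov homology, or against bounds such as the Ma--Qiu index \cite{MQ06} which use the whole knot group.

For $N=1$ we have $\G_N(K)=\Z$, and the minimum in Theorem~\ref{mainthm} goes back to Murakami, Fogel and Saeki. The closest non-abelian predecessor is the theorem of Ohyama, Taniyama and Yamada \cite{OTY02} that knots of unknotting number one realize all values of finitely many Vassiliev invariants. As in their work, we hide surgeries inside a crossing change. Our surgeries are the null moves of \cite{NS03,GR04,Mo15}. They preserve twisted homology, but they usually create new finite quotients, and the main difficulty is to remove these while keeping the old ones. For this we use the monodromy theorem of Roberts and Venkatesh \cite{RV15}. The idea of prescribing finite quotients by highly transitive mapping class group actions is due to Dunfield and Thurston \cite{DT06}. The comparison of orbit sizes in Section~\ref{sec:lemma} follows Kuperberg and Samperton \cite{KS21}.

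In Section~\ref{sec:null} we study null surgeries, and in Section~\ref{sec:crossing} their interaction with crossing changes. Section~\ref{sec:main} proves the main theorem assuming one technical lemma, which is proved in Section~\ref{sec:lemma}.

\begin{convention}
Manifolds are compact and oriented, and knots are oriented and lie in $S^3$. We write $G^{(i)}$ for the derived series of a group $G$. The integer $N$ is fixed, and a group is \emph{small} if its order is at most $N$.
\end{convention}

\section{Null surgeries}\label{sec:null}

\subsection{Two elementary lemmas}

\begin{lemma}\label{lem:hall}
Let $D_1,\dots,D_q$ be normal subgroups of a group $D$. Suppose that each $D/D_i$ is perfect and that $D_iD_j=D$ for $i\ne j$. Then $D\to\prod_i D/D_i$ is onto. This applies in particular to distinct kernels of epimorphisms onto non-abelian simple groups.
\end{lemma}

\begin{proof}
Fix $i$. Each $D_j$ with $j\ne i$ maps onto the perfect group $D/D_i$. Hence so does an iterated commutator of these subgroups, and this commutator lies in $\bigcap_{j\ne i}D_j$.
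\end{proof}

\begin{lemma}\label{lem:planar}
Let $\Sigma$ be a connected planar subsurface of a closed surface $F$. Let $\PP$ be the mapping class group of $\Sigma$ relative to the boundary. Then $\PP^{(1)}$ acts trivially on $H_1(F;\Z)$.
\end{lemma}

\begin{proof}
The group $\PP$ is generated by Dehn twists along curves in $\Sigma$. Any two such curves have algebraic intersection number zero, so the corresponding transvections commute.
\end{proof}

\subsection{Definition of null surgeries}

Let $\phi\colon\pi(K)\to\G$ be an epimorphism whose kernel lies in $\pi(K)^{(1)}$. Let $H$ be a handlebody in the interior of $X(K)$ such that $\phi$ is trivial on $\pi_1(H)$. Let $\psi$ be an orientation preserving diffeomorphism of $\partial H$ which preserves
\[ L:=\ker\big(H_1(\partial H;\Z)\to H_1(H;\Z)\big). \]
We put $E:=X(K)\sm\inte H$ and glue $H$ back to $E$ using $\psi$. Suppose that the result is the exterior of a knot $K'$ with the same meridian. Then we say that $K'$ is obtained from $K$ by a \emph{null surgery over $\G$}.

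The group $\pi_1(E)$ maps onto both $\pi(K)$ and $\pi(K')$. There is a unique epimorphism $\phi'\colon\pi(K')\to\G$ which agrees with $\phi$ on $\pi_1(E)$. Hence null surgeries can be iterated and reversed.

\begin{lemma}\label{lem:ns}
A knot with Alexander polynomial one can be turned into the unknot by finitely many null surgeries over $\Z$.
\end{lemma}

\begin{proof}
Such a knot is S-equivalent to the unknot \cite{Tr73}. By Naik and Stanford \cite{NS03}, S-equivalent knots are related by doubled-delta moves. A doubled-delta move takes place in a ball containing three bands, each of which carries two oppositely oriented arcs of the knot. It replaces the braid formed by the bands by another one with the same permutation and the same pairwise linking. The exterior of the bands in the ball is a handlebody whose loops do not link the knot, and the move reglues it preserving $L$. See also \cite{GR04,Mo15}.
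\end{proof}

\subsection{Invariance under null surgeries}

\begin{lemma}\label{lem:inv}
Let $K'$ be obtained from $K$ by null surgeries over $\G$. Write $A=\ker\phi$ and $B=\ker\phi'$. Then there is an isomorphism
\[ \pi(K)/A^{(1)}\cong\pi(K')/B^{(1)} \]
which commutes with the maps to $\G$. Furthermore, conditions $(1)$, $(2)$ and $(3)$ of Definition~\ref{def:equiv} hold for this group $\G$.
\end{lemma}

\begin{proof}
It suffices to treat one surgery. We denote the reglued copy of $H$ by $H'$, so that $\partial H'=\partial H$.

Let $A_E$ be the kernel of $\pi_1(E)\to\G$. It contains the image of $\pi_1(\partial H)$, so the map $\pi_1(\partial H)\to\pi_1(E)/A_E^{(1)}$ factors through $H_1(\partial H;\Z)$. Both $\pi(K)/A^{(1)}$ and $\pi(K')/B^{(1)}$ are the quotient of $\pi_1(E)/A_E^{(1)}$ by the normal closure of the image of $L$. This gives the isomorphism. It also shows that the two longitudes are the same curve, which proves (1).

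For (2) we choose cell structures that agree on $E$. The maps from $H_*(\partial H;\Z)$ to $H_*(H';\Z)$ and to $H_*(H;\Z)$ are onto and have the same kernel, and all these groups are free. So there is a chain homotopy equivalence $f\colon C_*(H')\to C_*(H)$ whose restriction to $C_*(\partial H)$ is homotopic to the inclusion. After a homotopy this restriction is the inclusion. The $\G$-covers are trivial over $H$ and $H'$. Therefore $f\otimes\Z\G$, extended by the identity over $E$, is a chain homotopy equivalence.

Poincar\'e duality is the slant product with $\Delta(c)$, where $\Delta$ is a diagonal approximation and $c$ is a fundamental chain. We choose these data to agree over $E$, and we write $c_H$ and $c_{H'}$ for the remaining parts of the fundamental chains. The chains $(f\otimes f)\Delta(c_{H'})$ and $\Delta(c_H)$ in $C_*(H)\otimes C_*(H)$ have the same boundary. Since $H_3(H\times H;\Z)=0$, their difference is a boundary. This gives the required homotopy.

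For (3) let $W=H'\cup -H$. We form a 4--manifold $T$ from $M(K)\times[0,1]$ and $W\times[0,1]$ by identifying the copies of $H$ in $M(K)\times 1$ and $W\times 0$. Up to orientation its boundary components are $M(K)$, $M(K')$ and $W$. Any coefficient system as in (3) extends over $T$ so that it is constant on $W$. As $H$ and $H'$ have the same $L$, the map $H_1(H)\to H_1(W)$ is an isomorphism for all constant coefficients. By the Mayer--Vietoris sequence,
\[ H_2(M(K))\oplus H_2(W)\to H_2(T) \]
is onto, with twisted and with untwisted coefficients. So all intersection forms of $T$ vanish, and the signature defect of $T$ is zero. The $\rho$-invariant of $W$ with constant coefficients is zero as well, and (3) follows.
\end{proof}

\begin{lemma}\label{lem:crit}
Let $K'$ be obtained from $K$ by null surgeries over $\G=\G_N(K)$. If every homomorphism from $\pi(K')$ to a small group factors through $\G$, then $K'$ is $N$-equivalent to $K$.
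\end{lemma}

\begin{proof}
Write $\pi=\pi(K)$ and $\sigma=\pi(K')$. In the notation of Lemma~\ref{lem:inv} we have $A=\pi_N^{(N)}$, and we only need to show that $B=\sigma_N^{(N)}$.

We have $A\subset\pi_N$, and $B\subset\sigma_N$ by hypothesis. Hence $\pi_N$ and $\sigma_N$ are the preimages of the same subgroup of $\G$. The isomorphism of Lemma~\ref{lem:inv} therefore takes $\pi_N/A^{(1)}$ to $\sigma_N/B^{(1)}$. It also takes $A/A^{(1)}$ to $B/B^{(1)}$. Passing to $N$-th derived subgroups we get $B=\sigma_N^{(N)}B^{(1)}$. Thus $B/\sigma_N^{(N)}$ is perfect. It lies in the solvable group $\sigma_N/\sigma_N^{(N)}$, so it is trivial.
\end{proof}

\section{Crossing changes and handlebodies}\label{sec:crossing}

\subsection{The common exterior}\label{sec:common}

Suppose that $n$ crossing changes turn $K$ into $J$. We can perform them simultaneously in disjoint balls, the $i$-th of which is a thin neighborhood of an arc $\gamma_i$ with endpoints on $K$. Removing these balls from $X(K)$ or from $X(J)$ leaves the same manifold $Y$.

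Each ball meets each knot in a trivial two-string tangle. So $X(J)$ is obtained from $Y$ by attaching 2--handles along curves $a_1,\dots,a_n$, and $X(K)$ by attaching 2--handles along curves $b_1,\dots,b_n$. The curve $b_i$ is a meridian of $\gamma_i$. Let $x_i,y_i\in\pi(K)$ be the meridians of $K$ at the two ends of $\gamma_i$, joined along $\gamma_i$. Then $a_i$ and $[x_i,y_i]$ have the same normal closure in $\pi(K)$.

We abbreviate the normal closures of the $a_i$ and of the $b_i$ by $\nc a$ and $\nc b$. The \emph{common quotient} is
\[ Q:=\pi(K)/\nc a=\pi(J)/\nc b. \]
A loop in $Y$ has the same linking number with $K$ as with $J$.

Now suppose that we reglue a handlebody in $Y$, and that this turns $X(J)$ into the exterior of a knot $J'$ with the same meridian. Filling in the knot and the balls gives $S^3$ again. Hence $X(K)$ turns into the exterior of a knot $K'$, and $K'$ and $J'$ differ by crossing changes of the original signs in the same balls. The same holds with $K$ and $J$ exchanged.

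\begin{lemma}\label{lem:slide}
Let $V\subset X(J)$ be a regular neighborhood of a wedge of circles which represent $h_1,\dots,h_r\in\pi(J)$. Let $g_1,\dots,g_r\in\pi_1(Y)$ be any preimages of these elements. Then $V$ can be isotoped in $X(J)$ to a handlebody in $Y$ whose circles represent $g_1,\dots,g_r$.
\end{lemma}

\begin{proof}
By general position we can isotope the wedge off the cocores of the 2--handles, and hence into $Y$. The class of the $j$-th circle then differs from $g_j$ by a product of conjugates of the $a_i^{\pm1}$. Sliding this circle over the $i$-th 2--handle is an isotopy in $X(J)$. For a suitable band it multiplies the class by any prescribed conjugate of $a_i^{\pm 1}$, and it does not affect the other circles.
\end{proof}

\subsection{Rerouting an arc}

The next lemma is the only place where virtual solvability is used.

\begin{lemma}\label{lem:reroute}
Let $\phi\colon\pi(K)\to\G$ be an epimorphism onto a virtually solvable group, with kernel in $\pi(K)^{(1)}$. Suppose that $n\ge1$ crossing changes turn $K$ into a knot with Alexander polynomial one. Then there are such crossing changes, with the same signs, for which $\phi(\nc a)=\G^{(1)}$.
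\end{lemma}

\begin{proof}
Let $R\subset\G$ be a solvable normal subgroup of finite index. Let $\DD$ be the set of normal subgroups $D$ of $\G$ such that $D\subset\G^{(1)}$ and such that $\G^{(1)}/D$ is a non-abelian minimal normal subgroup of $\G/D$. A non-abelian minimal normal subgroup is perfect. Hence every $D\in\DD$ contains $R\cap\G^{(1)}$, and $\DD$ is finite. By Lemma~\ref{lem:hall} the group $\G^{(1)}$ maps onto the perfect group $\prod_{D\in\DD}\G^{(1)}/D$. So $\pi(K)^{(2)}$ maps onto this product too.

Put $x=x_1$ and $y=y_1$. For $D\in\DD$ the group $\G/D$ is non-abelian and is generated by the conjugates of $x$. So some conjugate of $x$ does not commute with $x$ in $\G/D$. This conjugate has the form $wyw^{-1}$ with $w\in\G^{(1)}/D$, since $y$ is a meridian and generates the abelianization. We can thus choose a single $w\in\pi(K)^{(2)}$ such that
\begin{equation}\label{eq:survive}
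\phi([x,wyw^{-1}])\notin D\quad\text{for all }D\in\DD.
\end{equation}

Write $w=\prod_j[u_j,v_j]$ with $u_j,v_j\in\pi(K)^{(1)}$. Choose a handlebody $P\times[0,1]\subset X(K)$, where $P$ is planar and a basis of $\pi_1(P)$ represents the $u_j$ and $v_j$. We arrange that it meets the crossing balls only in a segment $\delta\times[0,1]$ of the neighborhood of $\gamma_1$, where $\delta\subset\inte P$ is a disk. We replace this vertical segment by the tube traced out when $\delta$ is dragged around the loop $w$ in $P$. This changes $\gamma_1$, but it changes neither $K$ nor the sign of the crossing change. The pair $(x,y)$ becomes $(x,wyw^{-1})$.

The effect on $Y$ is to reglue the handlebody $(P\sm\inte\delta)\times[0,1]$ by a disk pushing map on its top face. As $w$ is a product of commutators in $\pi_1(P)$, we can frame the tube so that this map is a product of commutators of disk pushing maps. It then acts trivially on homology by Lemma~\ref{lem:planar}. The group of the handlebody is generated by the $u_j$, the $v_j$ and $b_1$, none of which links the knot. So the knot $J$ produced by the crossing changes is altered by a null surgery over $\Z$. By Lemma~\ref{lem:inv} it still has Alexander polynomial one.

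It follows that $\pi(J)^{(1)}$ is perfect. The group $\G/\phi(\nc a)$ is a quotient of $\pi(J)$, so $\G^{(1)}/\phi(\nc a)$ is perfect as well. If it were non-trivial, its quotient by the image of $R\cap\G^{(1)}$ would be a non-trivial finite perfect group. Then some $D\in\DD$ would contain $\phi(\nc a)$, contradicting \eqref{eq:survive}.
\end{proof}

\section{The main theorem}\label{sec:main}

\subsection{Statement of the main theorem}

\begin{theorem}\label{mainthm2}
Let $N\ge1$. Suppose that $n_+$ positive and $n_-$ negative crossing changes turn $K$ into a knot with Alexander polynomial one, where $n_++n_-\ge1$. Then the following hold.
\begin{enumerate}
\item Some knot which is $N$-equivalent to $K$ can be unknotted by $n_+$ positive and $n_-$ negative crossing changes.
\item The knot $K$ can be turned by $n_+$ positive and $n_-$ negative crossing changes into a knot which is $N$-equivalent to the unknot.
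\end{enumerate}
\end{theorem}

If $u_a(K)=0$, the hypothesis holds for one nugatory crossing change. So we can always take $n_++n_-=\max\{u_a(K),1\}$.

\subsection{The main technical lemma}

For a finite group $S$ let $c(S)$ be the largest size of a conjugacy class. Let $V$ be the exterior of a trivial $r$-string tangle in a ball $\mathbb{B}$. It is a handlebody, and $\pi_1(V)$ has a basis $\eta_1,\dots,\eta_r$ consisting of meridians of the strings. We call a homomorphism $f\colon\pi_1(V)\to S$ \emph{$s$-full} if it is onto and each $f(\eta_i)$ has exactly $s$ conjugates.

The following lemma provides a surgery which forbids the $s$-full homomorphisms and creates no new ones.

\begin{lemma}\label{lem:tech}
Let $s\ge 2$, and let $\SS$ be a finite set of finite non-abelian simple groups $S$ with $c(S)\le s$. There are a handlebody $H\subset\inte V$ and a diffeomorphism $\psi$ of $\partial H$, acting trivially on homology, with the following properties.
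\begin{enumerate}
\item Regluing $H$ by $\psi$ turns $\mathbb{B}$ into a ball.
\item Let $V_\psi$ be the result of regluing $H$ in $V$, and let $S\in\SS$. If a homomorphism $\pi_1(V\sm\inte H)\to S$ extends over $V_\psi$, then it extends over $V$, and the extension over $V$ is not $s$-full.
\end{enumerate}
\end{lemma}

\subsection{Removing finite quotients}

\begin{proposition}\label{prop:remove}
Let $K$ and $J$ be related by crossing changes with common quotient $Q$. Let $\phi\colon\pi(K)\to\G$ be an epimorphism with kernel $A\subset\pi(K)^{(1)}$. Assume that
\begin{enumerate}
\item[(a)] every small quotient of $Q$ is abelian, and
\item[(b)] every homomorphism from $\pi(K)/A^{(1)}$ to a small group factors through $\G$.
\end{enumerate}
Then null surgeries over $\G$ turn $K$ into a knot $K'$ with the following properties. It is related to $J$ by crossing changes of the original signs, and every homomorphism from $\pi(K')$ to a small group factors through $\G$.
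\end{proposition}

\begin{proof}
A \emph{defect} of $K$ is an epimorphism $\alpha\colon\pi(K)\to G$ onto a small group such that $\alpha(A)$ is a minimal normal subgroup of $G$. An epimorphism onto a small group which does not kill $A$ has a quotient which is a defect. So our task is to remove all defects.

By (b), the group $\alpha(A)$ is non-abelian for each defect $\alpha$. Hence it is a direct power $S^m$ of a non-abelian simple group $S$. We call $c(S)$ the \emph{size} of $\alpha$. Sizes are smaller than $N$, so by induction it suffices to prove the following.

\begin{claim}
Suppose that $s$ is the least size of a defect of $K$. Then one null surgery over $\G$ produces a knot $K_1$, related to $J$ by crossing changes of the original signs, such that (a) and (b) still hold and all defects of $K_1$ have size greater than $s$.
\end{claim}

\emph{Choice of the handlebody.}
Put $D=A\cap\nc a\subset\pi(K)$, and let $\alpha\colon\pi(K)\to G$ be a defect. By (a) we have $\alpha(\nc a)\supset G^{(1)}\supset\alpha(A)$. Since $D$ contains $[A,\nc a]$ and $\alpha(A)$ is perfect, it follows that $\alpha(D)=\alpha(A)$.

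Consider the epimorphisms $p\circ\alpha\colon D\to S$, where $\alpha$ is a defect of size $s$ and $p\colon\alpha(A)\to S$ is the projection onto a simple factor. They have only finitely many kernels. We pick one epimorphism $f_j\colon D\to S_j$ for each kernel. By Lemma~\ref{lem:hall} there are $g_1,\dots,g_s\in D$ such that, for every $j$, the elements $f_j(g_1),\dots,f_j(g_s)$ form a conjugacy class of size $s$. Such a class generates $S_j$. Hence, for all $\alpha$ and $p$ as above,
\begin{equation}\label{eq:full}
\text{the homomorphism $\eta_i\mapsto p(\alpha(g_i))$ is $s$-full.}
\end{equation}

We apply Lemma~\ref{lem:tech} with $r=s$, taking for $\SS$ the small non-abelian simple groups $S$ with $c(S)\le s$, up to isomorphism. We embed $\mathbb{B}$ in the interior of $X(J)$. The $g_i$ lie in $\nc a$, so they have preimages in $\pi_1(Y)$ which are trivial in $\pi(J)$. By Lemma~\ref{lem:slide}, after an ambient isotopy of $X(J)$ we have $V\subset Y$, and $\eta_i$ represents $g_i$ in $\pi(K)$. The ball $\mathbb{B}$ is moved along by this isotopy, but need not lie in $Y$.

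\emph{The surgery.}
We reglue $H\subset V$ by $\psi$. By Lemma~\ref{lem:tech}(1) this does not change $X(J)$. So it turns $K$ into a knot $K_1$ which is related to $J$ by crossing changes of the original signs. As the $g_i$ lie in $A$, this is a null surgery over $\G$. Condition (b) persists by Lemma~\ref{lem:inv}.

To check (a), note that
\[ \pi_1(X(J)\sm\inte H)=\pi_1(X(J)\sm\inte\mathbb{B})*\pi_1(\mathbb{B}\sm\inte H). \]
Either way of gluing in $H$ kills exactly the normal closure of the second factor. Hence the classes of the $b_i$ in $\pi(J)$ are unchanged, and so is $Q$.

\emph{The defects of $K_1$.}
Let $A_1$ be the kernel of $\pi(K_1)\to\G$. Suppose that $\alpha_1\colon\pi(K_1)\to G$ is a defect with $\alpha_1(A_1)=S^m$ and $c(S)\le s$. The image of $\pi_1(V_\psi)$ lies in $A_1$, so $\alpha_1$ maps it into $S^m$. We apply Lemma~\ref{lem:tech}(2) to each of the $m$ coordinates. It shows that the restriction of $\alpha_1$ to $V\sm\inte H$ extends over $V$, and that no coordinate of the extension is $s$-full.

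Therefore the restriction of $\alpha_1$ to $E=X(K)\sm\inte H$ extends to a homomorphism $\alpha\colon\pi(K)\to G$. The group $\pi_1(E)$ maps onto $\pi(K)$ and onto $\pi(K_1)$, compatibly with the maps to $\G$. So $\alpha$ is onto and $\alpha(A)=\alpha_1(A_1)$. Thus $\alpha$ is a defect of $K$ of size at most $s$, and hence of size $s$. By \eqref{eq:full} every coordinate of its restriction to $V$ is $s$-full. This contradiction proves the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{mainthm2} assuming Lemma~\ref{lem:tech}}

Let $\G=\G_N(K)$, and let $\phi\colon\pi(K)\to\G$ be the projection. By Lemma~\ref{lem:reroute} we can assume that the crossing changes turn $K$ into a knot $J$ with Alexander polynomial one, and that
\begin{equation}\label{eq:gen}
\phi(\nc a)=\G^{(1)}.
\end{equation}

(1) Consider a null surgery over $\Z$ on $J$, along a handlebody whose circles represent $h_1,\dots,h_r\in\pi(J)^{(1)}$. Choose preimages $g_j\in\pi_1(Y)$. They do not link $K$, so $\phi(g_j)\in\G^{(1)}$. By \eqref{eq:gen} we can multiply $g_j$ by an element of $\nc a\subset\pi_1(Y)$ to achieve $\phi(g_j)=1$. This does not change its image $h_j$.

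By Lemma~\ref{lem:slide} the handlebody is isotopic in $X(J)$ to one in $Y$ whose circles represent the $g_j$. Regluing it there performs the given surgery on $J$, and at the same time a null surgery over $\G$ on $K$. The images of the $a_i$ in $\G$ do not change, so \eqref{eq:gen} persists and we can repeat the argument.

By Lemma~\ref{lem:ns} we arrive in this way at a knot $K_1$, obtained from $K$ by null surgeries over $\G$, which the crossing changes turn into the unknot. The common quotient is now a quotient of $\Z$, so condition (a) of Proposition~\ref{prop:remove} holds. Condition (b) holds for $K$ by the definition of $\G_N(K)$, and therefore for $K_1$ by Lemma~\ref{lem:inv}. The proposition gives a knot $K'$ which is unknotted by crossing changes of the original signs. By Lemma~\ref{lem:crit} it is $N$-equivalent to $K$.

(2) We return to the pair $K,J$ satisfying \eqref{eq:gen}. A homomorphism from $Q=\pi(K)/\nc a$ to a small group factors through $\G/\phi(\nc a)=\Z$. So condition (a) holds. We apply Proposition~\ref{prop:remove} with the roles of $K$ and $J$ exchanged, using the abelianization $\pi(J)\to\Z$. Condition (b) holds because $\pi(J)^{(1)}$ is perfect.

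We obtain a knot $J'$, related to $K$ by crossing changes of the original signs, whose group has only cyclic small quotients. By Lemma~\ref{lem:ns} the knot $J$, and hence $J'$, is obtained from the unknot by null surgeries over $\Z$. By Lemma~\ref{lem:crit} the knot $J'$ is $N$-equivalent to the unknot. \qed

\subsection{Proof of Theorem~\ref{mainthm}}

A knot which is $N$-equivalent to $K$ has the Blanchfield form of $K$. By \cite{BF14} its unknotting number is at least $u_a(K)$. By Theorem~\ref{mainthm2} there is such a knot $K'$ with $u(K')\le\max\{u_a(K),1\}$. It remains to realize the larger values.

Put $e=N!$, and let $J$ be the positive untwisted Whitehead double of the torus knot $T(2,2e+1)$. It has Alexander polynomial one and $u(J)=1$. Its Ozsv\'ath--Szab\'o invariant is $\tau(J)=1$ by \cite{He07}.

The knot $J$ is untied by $e$ full twists which unknot the companion, followed by $4e$ full twists of the doubling band. Each of these two operations is a $1/l$ surgery on an unknotted circle, with $l$ divisible by $e$. If $\mu$ and $\lambda$ are the meridian and longitude of the circle, then in a small group the relations $\mu=1$ and $\mu\lambda^l=1$ are equivalent. Hence every small quotient of $\pi(J)$ is cyclic.

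We perform the surgeries of Lemma~\ref{lem:ns} inside the summand $J$ of $K'\# J$. This shows that $K'\#J$ is obtained from $K'$ by null surgeries over $\G_N(K')$. A homomorphism from $\pi(K'\#J)$ to a small group is abelian on $\pi(J)$, so it factors through $\pi(K')$. By Lemma~\ref{lem:crit} and induction, all the knots $K_j=K'\#jJ$ with $j\ge0$ are $N$-equivalent to $K$.

Now $u(K_{j+1})\le u(K_j)+1$, and $u(K_j)\ge\tau(K_j)=\tau(K')+j$ by \cite{OS03}. So $u(K_j)$ takes every value $m\ge\max\{u_a(K),1\}$. \qed

\section{Proof of Lemma~\ref{lem:tech}}\label{sec:lemma}

We put the tangle into a bridge position with many bridges and reglue the bridge sphere by a pure braid. The full homomorphisms form much larger braid orbits than the other ones. This will allow us to permute the former almost at will while fixing the latter.

\subsection{Braid group orbits}

We use the following theorem of Roberts and Venkatesh. It combines \cite[Theorem~5.1]{RV15}, in the case of a simple group, with the Conway--Parker theorem and the asymptotic mass formulas in \cite[Sections~3 and~4]{RV15}.

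\begin{theorem}\label{thm:rv}
Let $S$ be a finite non-abelian simple group, and let $C_1,\dots,C_l$ be distinct non-trivial conjugacy classes. There are $\nu_0$ and $\kappa>0$ such that the following holds for all $\nu_1,\dots,\nu_l\ge\nu_0$.

Consider the generating tuples in $C_1^{\nu_1}\times\dots\times C_l^{\nu_l}$ with product one, modulo the automorphisms of $S$ which preserve each $C_i$. The group of braids which preserve the partition of the strands acts on this set. Every orbit $\OO$ has at least $\kappa\prod_i|C_i|^{\nu_i}$ elements, and the image of the group in $\Sym(\OO)$ contains $\Alt(\OO)$.
\end{theorem}

The pure braid group is a normal subgroup of index at most $(\sum\nu_i)!$, which is less than $|\Alt(\OO)|$ for large $\nu_0$. So for large $\nu_0$ its image also contains $\Alt(\OO)$. Since the pure braid group is normal in the whole braid group, this conclusion holds for any ordering of the classes in the tuple.

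\subsection{The bridge sphere}

Let $k$ be a large integer and put $n=2kr$. The symbols $O(\cdot)$ and $o(\cdot)$ refer to $k\to\infty$, with $\SS$, $r$ and $s$ fixed.

Let $\mathbb{B}'\subset\inte\mathbb{B}$ be a concentric ball. We position the trivial tangle in the standard way so that each string meets $\mathbb{B}'$ in $k$ trivial arcs. Outside $\mathbb{B}'$ each string then consists of two radial arcs and $k-1$ arcs parallel to $\partial\mathbb{B}'$. We put
\[ H=V\cap\mathbb{B}',\qquad \Sigma=V\cap\partial\mathbb{B}',\qquad U=V\sm\inte\mathbb{B}'. \]
Then $\Sigma$ is a sphere with $n$ holes, and $H$ is a handlebody whose boundary is the union of $\Sigma$ and $kr$ annuli. Enlarging $V$ by a collar, we regard $H$ as lying in the interior of $V$. Then $V\sm\inte H$ deformation retracts onto $U\cup\partial H$.

The group $\pi_1(\Sigma)$ maps onto $\pi_1(H)$, $\pi_1(U)$ and $\pi_1(V)$. The group $\pi_1(H)$ is generated by $kr$ meridians, and $\pi_1(U)$ by $(k+1)r$ meridians. We take the base point on $\partial\Sigma$, and we let $\PP$ be the mapping class group of $\Sigma$ relative to the boundary.

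We call $\omega\colon\pi_1(\Sigma)\to S$, with $S\in\SS$, \emph{admissible} if there are conjugacy classes $C_1,\dots,C_r$ with the following property: the $2k$ boundary circles on the $i$-th string, oriented as meridians of that string, are all mapped into $C_i$. We call $\omega$ \emph{full} if in addition it is onto and $|C_i|=s$ for all $i$. The group $\PP$ acts by precomposition, preserving the image and the classes $C_i$.

\emph{Homomorphisms which are not full.}
The number of admissible homomorphisms with $|C_i|<s$ for some $i$ is $O((s-1)^{2k}s^{n-2k})$. A proper subgroup of a simple group contains no non-trivial conjugacy class. So the number of admissible homomorphisms which have $|C_i|=s$ for all $i$ but are not onto is $O((s-1)^n)$. Both numbers are $o(s^n)$.

For $j=1,\dots,kr$ let $\Sigma_j\subset\partial H$ be the union of $\Sigma$ and the $j$-th annulus. Let $\NN_j$ be the set of homomorphisms $\pi_1(\Sigma_j)\to S$, with $S\in\SS$, whose restriction to $\Sigma$ is admissible but not full. The group $\PP$ acts on $\NN_j$. Since $\pi_1(\Sigma_j)$ is generated by $\pi_1(\Sigma)$ and one further element, we have
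\begin{equation}\label{eq:smallsets}
|\NN_j|=o(s^n),\quad\text{uniformly in $j$.}
\end{equation}

\emph{Full homomorphisms.}
Let $\FF$ be the set of full homomorphisms, taken modulo automorphisms of the target. Then $|\FF|=O(s^n)$. The group $\PP$ acts on $\FF$ through the pure mapping class group of the sphere with $n$ punctures, and so it induces the same permutations as the pure braid group.

With the boundary orientation of $\Sigma$, each of the classes $C_i^{\pm1}$ occurs at least $k$ times. Only finitely many lists of classes are possible. Hence Theorem~\ref{thm:rv} gives a constant $\kappa>0$ such that, for large $k$, each $\PP$-orbit $\OO\subset\FF$ satisfies
\begin{equation}\label{eq:bigsets}
|\OO|\ge\kappa s^n,\quad\text{and the image of $\PP$ contains $\Alt(\OO)$.}
\end{equation}

Finally let $\LL_H$ and $\LL_U$ be the subsets of $\FF$ given by the homomorphisms which factor through $\pi_1(H)$ and through $\pi_1(U)$, respectively. Counting the images of generators, we see that
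\begin{equation}\label{eq:lagr}
|\LL_H|+|\LL_U|=O(s^{n/2}).
\end{equation}

\subsection{Choice of the braid}

\begin{lemma}\label{lem:braid}
For large $k$ there is an element $\psi\in\PP^{(1)}$ which acts trivially on every $\NN_j$, and such that $\omega\circ\psi_*\notin\LL_H$ for all $\omega\in\LL_U$.
\end{lemma}

\begin{proof}
Let $\PP_0$ be the kernel of the action of $\PP$ on the union of the $\NN_j$. Then $\PP/\PP_0$ embeds in $\prod_j\Sym(\NN_j)$. Let $\OO\subset\FF$ be an orbit. By \eqref{eq:smallsets} and \eqref{eq:bigsets}, for large $k$ the simple group $\Alt(\OO)$ has larger order than each $\Sym(\NN_j)$. So it is not a quotient of a subgroup of their product. It follows that $\PP_0$ acts non-trivially on $\OO$. The image of $\PP_0$ is normalized by $\Alt(\OO)$, and hence contains it. Thus $\PP_1:=\PP_0^{(1)}$ maps onto $\Alt(\OO)$.

We call two orbits \emph{linked} if the two epimorphisms from $\PP_1$ have the same kernel. An isomorphism between alternating groups of degree greater than six is induced by a bijection of the underlying sets. So between linked orbits there is a $\PP_1$-equivariant bijection.

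We pick one orbit in each class of linked orbits. Using these bijections we transport to it the parts of $\LL_U$ and of $\LL_H$ which lie in the orbits of that class. By \eqref{eq:lagr} this gives two subsets with $O(s^{n/2})$ elements. By \eqref{eq:bigsets}, for large $k$ there is an even permutation of the chosen orbit which moves the first subset off the second. By Lemma~\ref{lem:hall} one element $\psi\in\PP_1$ induces these permutations on all the chosen orbits at once. It has the required properties.
\end{proof}

\subsection{Conclusion of the proof}

We take $\psi$ as in Lemma~\ref{lem:braid} and extend it by the identity over the annuli of $\partial H$. By Lemma~\ref{lem:planar} it acts trivially on $H_1(\partial H;\Z)$.

The map $\psi$ also extends by the identity to a diffeomorphism of the sphere $\partial\mathbb{B}'$. Regluing $H$ inside $\mathbb{B}$ is the same as regluing the ball $\mathbb{B}'$ by this diffeomorphism. The result is a ball, which proves (1).

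For (2), let $f\colon\pi_1(V\sm\inte H)\to S$ be a homomorphism which extends over $V_\psi$. This means that $f\circ\psi_*\colon\pi_1(\partial H)\to S$ factors through $\pi_1(H)$. Let $\omega$ be the restriction of $f$ to $\pi_1(\Sigma)$. All meridians of one string are freely homotopic in $V\sm\inte H$, so $\omega$ is admissible.

If $\omega$ were full, then we would have $\omega\in\LL_U$ and $\omega\circ\psi_*\in\LL_H$, contrary to the choice of $\psi$. So $\omega$ is not full. The restriction of $f$ to each $\pi_1(\Sigma_j)$ then lies in $\NN_j$ and is fixed by $\psi$. The groups $\pi_1(\Sigma_j)$ generate $\pi_1(\partial H)$, so $f=f\circ\psi_*$ on $\pi_1(\partial H)$. Hence $f$ extends over $H$, and thus over $V$.

The extension has the same image as $\omega$, and it sends $\eta_i$ into the class $C_i$. As $\omega$ is not full, the extension is not $s$-full. This completes the proof of Lemma~\ref{lem:tech}, and with it the proofs of Theorems~\ref{mainthm2} and~\ref{mainthm}. \qed

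\end{document}
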